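\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\renewcommand\L{\operatorname{L}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\RS{\operatorname{RS}}
\newcommand\R{\mathbb R}
\newcommand\U{\mathbb U}
\newcommand\I{\mathbb I}
\newcommand\one{\mathbf 1}
\newcommand\bH{\mathbf H}
\newcommand\cE{\mathcal E}
\newcommand\cQ{\mathcal Q}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
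\newcommand\ol{\overline}
\newcommand\io{\text{\rm\ i.o.}}
\newcommand\as{\text{\rm\ a.s.}}

\title[Pareto Record Frontier: Strong Gaussian Approximation]
{Strong Gaussian Approximation of the Pareto Record Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pareto records, maxima, generators, frontier, strong invariance principle, law of the iterated logarithm, Berry--Esseen bound}

\begin{document}

\begin{abstract}
Consider i.i.d.\ observations in dimension $d\ge2$ with independent Exponential$(1)$ coordinates. Let $H_n$ be the number of current Pareto records at time~$n$, the number of generators (minima) of the record frontier, or any other local statistic of the frontier. We construct a stationary Gaussian process~$Z$ such that, for some $\eps>0$, almost surely
\[
H_n-\E H_n=(\ln n)^{(d-1)/2}\,\big[Z(\ln n)+O((\ln n)^{-\eps})\big].
\]
For current records and generators we show that $Z$ is nondegenerate. We deduce a functional central limit theorem, an integral test for the top and bottom boundaries, and a Darling--Erd\H{o}s theorem. We also prove that the number of generators has variance asymptotic to a positive multiple of $(\ln n)^{d-1}$ and is asymptotically normal, with a Berry--Esseen bound of optimal order. This solves a problem posed by Fill, Naiman, and Sun. Finally, we approximate the centered total number of records by a time-changed Brownian motion, with almost sure error $O((\ln n)^{(d-1)/2+\eps})$ for every $\eps>0$. This extends R\'enyi's law of the iterated logarithm for records to every dimension.
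\end{abstract}

\maketitle

\section{Introduction, background, and main results}\label{S:intro}

{\bf Notation:\ }We write $\L$ for $\ln$ and $\L_k$ for its $k$-fold iterate. A vector $x\in\R^d$ has coordinate sum $x_+$ and $\ell^1$-norm $|x|$. The relations $x\le y$ and $x\prec y$ mean weak and strict inequality in every coordinate, $\vee$ and $\wedge$ act coordinatewise, and $\one:=(1,\dots,1)$. The dimension $d\ge2$ is fixed.

Let $X^{(1)},X^{(2)},\dots$ be i.i.d.\ vectors with independent Exponential$(1)$ coordinates. Fill and Naiman~\cite{FN} began the study of the frontier of their Pareto records as a stochastic process. That paper and its sequel by Fill, Naiman, and Sun~\cite{FNS} describe the typical and almost sure behavior of the extreme points of the frontier, and Fill~\cite{Fill} has since proved the Gumbel limit conjectured in~\cite{FNS}.

This paper describes the typical and almost sure fluctuations of the frontier as a whole. In dimension one the record indicators are independent, and R\'enyi~\cite{Renyi} used this to obtain a central limit theorem and a law of the iterated logarithm. In higher dimensions the independence is lost. We show that the counts associated with the frontier nevertheless follow Gaussian processes, almost surely and at all times.

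\subsection{Records, generators, and local statistics}

\begin{definition}
Let $A\subset(0,\infty)^d$ be finite.

(a)~The \emph{record-setting region} of $A$ is
\[
\RS(A):=\{x\ge0:\ x\not\prec y\text{ for all }y\in A\}.
\]
Its boundary relative to $[0,\infty)^d$ is the \emph{frontier}.

(b)~The \emph{current records} of $A$ are the points of $A\cap\RS(A)$. The \emph{generators} of $A$ are the nonzero points of $\RS(A)$ that are minimal for~$\le$. Their numbers are denoted by $\rho(A)$ and $\gamma(A)$.
\end{definition}

Put $A_n:=\{X^{(1)},\dots,X^{(n)}\}$. For any function $H$ of finite sets, write $H_n:=H(A_n)$. We say that $X^{(n)}$ \emph{sets a record} if $X^{(n)}\in\RS(A_{n-1})$. Let $R_n$ be the number of records set through time~$n$, and let $T_m$ be the time of the $m$th record. The sequences $\rho$, $\gamma$, $R$, and $T$ depend only on coordinate ranks, so our results for them hold for independent coordinates with any continuous laws.

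Generators are the basis of the record-simulation algorithm in~\cite{FNgen}. In computational geometry they are studied as maximal empty orthants~\cite{DJ}. We treat $\rho$ and $\gamma$ as members of a general class. Let $\U:=(-1,\infty)^d$ and $O_a:=\{x\succ0:x\ge a\}$.

\begin{definition}\label{D:local}
A \emph{local statistic} is a function $H(A)=\int_\U\xi_a(A)\dd a$, where $\xi$ is jointly measurable and, for some constant $K\ge1$,
\begin{enumerate}
\item[(L1)] $\xi_a(A)=\xi_a(A\cap O_a)$ and $|\xi_a(A)|\le K\,[\#(A\cap O_a)]^K$;
\item[(L2)] $\xi_a(A)=0$ if $A$ meets $O_{a+\one}$;
\item[(L3)] $\xi_{a+v}(A+v)=\xi_a(A)$ if $a\succ0$, $a+v\succ0$, and $A\subset O_a$.
\end{enumerate}
\end{definition}

Linear combinations of local statistics are local statistics.

\begin{lemma}\label{L:examples}
Both $\rho$ and $\gamma$ are local statistics.
\end{lemma}

\begin{proof}
The set $\RS(A)$ is an up-set. So a point of it is minimal exactly when every small decrease of a positive coordinate leaves $\RS(A)$. It follows (compare \cite[Section~5]{FNS}) that a nonzero $g\in\RS(A)$ is a generator if and only if each $j$ with $g_j>0$ has a \emph{witness}, meaning a point
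\begin{equation}\label{witness}
y\in A\quad\text{with}\quad y_j=g_j\quad\text{and}\quad y_i>g_i\text{ for all }i\ne j.
\end{equation}
Thus whether $z$ is a generator, or a current record, depends only on $A\cap O_z$. The dependence is translation invariant for $z\succ0$.

Let $\xi_a(A)$ count the generators, or the current records, in $a+[0,1)^d$. Its integral over $\U$ is the total count. With $k=\#(A\cap O_a)$ we have $\xi_a(A)\le(k+1)^d-1$, so (L1) and (L3) hold. A point of $O_{a+\one}$ strictly dominates all of $a+[0,1)^d$, which gives~(L2).
\end{proof}

The same construction applies to the number of $k$-subsets of $A$ whose coordinatewise minimum lies in $\RS(A)$. These subsets are the faces of the Scarf complex of~$A$; see~\cite{BPS}, where the order is reversed.

\subsection{Fluctuations of the frontier; our three main theorems}

The known limit laws for these counts concern one value of $n$ at a time. Bai et al.~\cite{Bai98} found the lead-order variance of $\rho_n$. Asymptotic normality of $\rho_n$ is due to Baryshnikov~\cite{Bar} and Bai et al.~\cite{Bai05}, and Bhattacharjee and Molchanov~\cite{BM} obtained the rate $(\L n)^{-(d-1)/2}$ for Poisson samples. Such results transfer to $R_n$, which for fixed $n$ has the law of $\rho_n$ in dimension $d+1$. Fill and Naiman \cite[Sections 4--5]{FN} study the almost sure growth of the record counts and record times. To our knowledge, no functional limit theorem or law of the iterated logarithm was known for these counts when $d\ge2$.

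Less is known about generators. The mean satisfies $\E\gamma_n\sim(\L n)^{d-1}$ \cite{DJ}, and \cite[Theorem~6.7]{FNS} gives a full expansion. The variance and limit law are left open in \cite[Remark~6.8(c)]{FNS}. That problem begins at $d=4$, because $\gamma_n=\rho_n+1$ for $d=2$ and $\gamma_n=2\rho_n+1$ for $d=3$ \cite{FNgen}. Our first theorem solves it.

\begin{theorem}\label{T:typical}
Let $H$ and $H'$ be local statistics.
\smallskip

{\rm (a)~\underline{Covariances}:} For each $h\in\R$ the limit
\[
r_{H,H'}(h):=\lim_{n\to\infty}(\L n)^{-(d-1)}\Cov\big(H_n,H'_{\lfloor ne^h\rfloor}\big)
\]
exists. With $\sigma_H^2:=r_{H,H}(0)$,
\[
\Var H_n=\sigma_H^2(\L n)^{d-1}+O((\L n)^{d-2}).
\]
Moreover $|r_{H,H}(h)|\le\sigma_H^2e^{-|h|/2}$, and there is a constant $\theta_H\ge\sigma_H^2$ with
\[
r_{H,H}(h)=\sigma_H^2-\tfrac12\theta_H|h|+O(|h|^{3/2})\quad\text{as }h\to0.
\]

{\rm (b)~\underline{Nondegeneracy}:} We have $\sigma_\rho>0$ and $\sigma_\gamma>0$. If $d\ge4$, then $\sigma_H>0$ for every nontrivial linear combination $H$ of $\rho$ and~$\gamma$.
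\smallskip

{\rm (c)~\underline{Normal approximation}:} If $\sigma_H>0$, then
\[
\sup_{z\in\R}\left|\P\left(\frac{H_n-\E H_n}{\sqrt{\Var H_n}}\le z\right)-\Phi(z)\right|=O\big((\L n)^{-(d-1)/2}\big),
\]
where $\Phi$ is the standard normal distribution function. This order is exact if $H$ is integer-valued.
\end{theorem}

Our principal result is the following strong invariance principle. In it, and in Theorem~\ref{T:records}, the probability space may have to be enlarged.

\begin{theorem}\label{T:strong}
Let $\bH$ be a vector of finitely many local statistics. There is a continuous centered stationary Gaussian process $Z$, whose components have the covariance functions $r_{H,H'}$ of Theorem~\ref{T:typical}, such that
\[
\bH_n-\E\bH_n=(\L n)^{(d-1)/2}\big[Z(\L n)+O((\L n)^{-\eps})\big]\as
\]
for every $\eps<1/[64(d+9)]$.
\end{theorem}

The error is small enough to transfer fine path properties of $Z$ to the frontier. Let $G$ denote a standard Gumbel variable. Its mean is Euler's constant $\gamma_{\rm E}$.

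\begin{corollary}\label{C:strong}
Let $H$ be a local statistic with $\sigma_H>0$, such as $\rho$ or~$\gamma$, and let $Z$ be its Gaussian process. Put
\[
\widehat H_n:=\frac{H_n-\E H_n}{\sigma_H(\L n)^{(d-1)/2}}.
\]

{\rm (a)~\underline{Functional limit}:} The processes $h\mapsto\widehat H_{\lfloor ne^h\rfloor}$ converge in law to $Z/\sigma_H$, uniformly on compact intervals.
\smallskip

{\rm (b)~\underline{Top and bottom boundaries}:} If $\phi$ is nondecreasing and tends to infinity, then for either sign
\[
\P\big(\pm\widehat H_n>\phi(\L n)\io\big)=
\begin{cases}
0&\text{if }\int^\infty\phi(t)e^{-\phi(t)^2/2}\dd t<\infty;\\
1&\text{otherwise}.
\end{cases}
\]
In particular, $\P(\pm\widehat H_n>\sqrt{2\L_2n+c\L_3n}\io)$ is $1$ for $c\le3$ and $0$ for $c>3$, and
\[
\limsup\frac{\pm\widehat H_n}{\sqrt{2\L_2n}}=1\as
\]

{\rm (c)~\underline{Largest deviation through time $n$}:}
\[
\sqrt{2\L_2n}\,\max_{2\le k\le n}\widehat H_k-2\L_2n-\tfrac12\L_3n-\L\frac{\theta_H}{2\sqrt\pi\,\sigma_H^2}\ \overset{\mathcal L}{\longrightarrow}\ G.
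\]
\end{corollary}

For $d=2$ and $H=\rho$, the process $Z$ is the Ornstein--Uhlenbeck process with covariance $e^{-|h|}$ (Example~\ref{E:2}). In that case there is a standard Brownian motion $B$ with
\[
\rho_n=\L n+\sqrt{\L n}\;\frac{B(n^2)}{n}+O\big((\L n)^{1/2-\eps}\big)\as
\]

Our third theorem concerns the total number of records, which depends on the whole history of the frontier. Define
\begin{equation}\label{vd}
v_d:=\frac1{d!}\left[\int_{\R^d}\frac{\mathrm dz}{e^{|z\vee0|}+e^{|z\wedge0|}-1}-1\right].
\end{equation}
The orthants $z\ge0$ and $z\le0$ each contribute $1$ to the integral, so $v_d>0$. For $d=2$ the other two quadrants each contribute $\pi^2/6$, so $v_2=\frac12+\frac{\pi^2}6$.

\begin{theorem}\label{T:records}
There is a standard Brownian motion $B$ such that, for every $\eps>0$,
\[
R_n-\E R_n=B\big(v_d(\L n)^d\big)+O\big((\L n)^{(d-1)/2+\eps}\big)\as
\]
\end{theorem}

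\begin{corollary}\label{C:records}
{\rm (a)~\underline{Record counts}:} The processes
\[
s\mapsto(\L n)^{-d/2}\big(R_{\lfloor n^s\rfloor}-\E R_{\lfloor n^s\rfloor}\big)
\]
converge in law, uniformly on $[0,1]$, to $s\mapsto B(v_ds^d)$. For either sign,
\[
\limsup\frac{\pm(R_n-\E R_n)}{\sqrt{2v_d(\L n)^d\L_3n}}=1\as
\]

{\rm (b)~\underline{Record times}:} If $d\ge3$, then $\L T_m-(d!\,m)^{1/d}\to-\gamma_{\rm E}$ almost surely. If $d=2$, then for either sign
\[
\limsup\frac{\pm(\L T_m-\sqrt{2m})}{\sqrt{\L_2m}}=\sqrt{1+\frac{\pi^2}3}\as
\]
\end{corollary}

\begin{remark}
(a)~For each $n$, the count $R_n$ in dimension $d$ and the count $\rho_n$ in dimension $d+1$ have the same law. Yet the extreme standardized deviations are of size $\sqrt{2\L_3n}$ for the first and $\sqrt{2\L_2n}$ for the second.

(b)~We have $\sigma_\gamma^2=1$ for $d=2$ and, by~\cite{Bai98}, $\sigma_\gamma^2=2+\frac23\pi^2$ for $d=3$. For $d\ge4$ we obtain $\sigma_\gamma^2$ as a convergent integral (Proposition~\ref{P:cov}), but not in closed form. We have not tried to optimize $\eps$ in Theorem~\ref{T:strong}.

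(c)~Laws of the iterated logarithm and Brownian approximations are known for stabilizing functionals on growing windows; see \cite{BESY, Krebs}. In that setting, enlarging the window leaves most earlier contributions intact. The frontier instead renews itself over bounded intervals of logarithmic time. This is why the limit in Theorem~\ref{T:strong} is stationary.
\end{remark}

\subsection{Outline of paper}

In Section~\ref{S:moments} we pass to Poisson arrivals and bound the effect of adding one or two observations. Section~\ref{S:cov} determines the covariance function, using the translation invariance that also underlies \cite{Bar, Bai05}. Theorem~\ref{T:typical} is proved in Section~\ref{S:typical}; as in~\cite{BM}, the normal approximation comes from the inequality of Last, Peccati, and Schulte~\cite{LPS}.

In Section~\ref{S:blocks} we cut space into cubes separated by thin corridors, a classical device for random fields~\cite{BerkesMorrow}. The corridors are parallel to the axes while the frontier advances diagonally. So at every time only a small part of the frontier lies in a corridor, and no times need be discarded. Section~\ref{S:strong} then proves Theorem~\ref{T:strong} and its corollary. Section~\ref{S:records} proves Theorem~\ref{T:records} and its corollary by means of a martingale. Two routine lemmas are proved in the appendices.

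{\bf More notation:\ }We write $\ol Y:=Y-\E Y$, use $\|\cdot\|_p$ for the $L^p$-norm, and use $\I$ for indicators. Positive constants $C$ and $c$ may depend on $d$, $p$, and the statistics, and may change from one occurrence to the next. In the same way, $w(u)$ stands for any function of the form
\[
w(u)=C\exp(-ce^u).
\]
We often use the following consequence of Markov's inequality and the first Borel--Cantelli lemma:
\begin{enumerate}
\item[(BC)] If $s_i\ge i^c$ and $\|Y_i\|_p=O(s_i^b)$ for every $p$, then almost surely $Y_i=O(s_i^{b+\eps})$ for every $\eps>0$.
\end{enumerate}

\section{Moment bounds via difference operators}\label{S:moments}

\subsection{Poisson arrivals}

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a rate-one Poisson process on $(0,\infty)$, independent of the observations, and let $\Gamma_0:=0$. Put
\[
\eta_t:=\{X^{(i)}:\Gamma_i\le e^t\},\qquad\lambda_t(\mathrm dx):=e^{t-x_+}\,\I\{x\succ0\}\dd x.
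\]
The pairs $(X^{(i)},\L\Gamma_i)$ form a Poisson process $\Pi$ with intensity $\nu(\mathrm dx,\mathrm ds):=\lambda_s(\mathrm dx)\dd s$, and $\eta_t$ is a Poisson process with intensity $\lambda_t$. We write $H(t):=H(\eta_t)$ and $\xi_a(t):=\xi_a(\eta_t)$, so that $H_n=H(\L\Gamma_n)$.

For a functional $F$ of $\Pi$, let $D_{(x,s)}F$ be the change in $F$ when $(x,s)$ is added to~$\Pi$. If $F=f(\eta_t)$, this equals $\I\{s\le t\}D_xF$, where $D_xF:=f(\eta_t\cup\{x\})-f(\eta_t)$. For such $F$, integrals against $\nu$ reduce to integrals against $\lambda_t$. We also write $D^2_{x,y}:=D_xD_y$. For a random function $\varphi(x,s)$, let
\[
N_p(\varphi):=\Big(\int\|\varphi\|_p^2\dd\nu\Big)^{1/2}+\Big(\int\|\varphi\|_p^p\dd\nu\Big)^{1/p}.
\]

\begin{lemma}\label{L:tools}
Let $p\ge2$, and let $F$ and $F'$ be square-integrable functionals of~$\Pi$.
\begin{enumerate}
\item[(a)] If $\varphi$ is predictable, then $\big\|\sup_t|\int_{s\le t}\varphi\dd(\Pi-\nu)|\big\|_p\le CN_p(\varphi)$.
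\item[(b)] $\|\ol F\|_p\le CN_p(DF)$.
\item[(c)] $|\Cov(F,F')|\le\int\|DF\|_2\|DF'\|_2\dd\nu$.
\item[(d)] If $F$ is a function of $\eta_s$ and $F'$ is a function of $\eta_t$, then
\[
|\Cov(F,F')|\le e^{-|t-s|/2}\,\|\ol F\|_2\,\|\ol{F'}\|_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) is Kunita's inequality \cite[Theorem~4.4.23]{App} followed by Minkowski's inequality. By the martingale representation of Last and Penrose~\cite{LPm}, $\ol F=\int\varphi\dd(\Pi-\nu)$, where $\varphi(x,s)$ is the conditional expectation of $D_{(x,s)}F$ given the arrivals before~$s$. Since conditional expectation contracts norms, (b) follows from~(a), and (c) follows from the It\^o isometry.

For~(d), let $s\le t$. Let $f_k$ and $f'_k$ be the expected $k$-fold differences of $F$ and~$F'$. The Fock space identity~\cite{LPf} gives
\[
\Cov(F,F')=\sum_{k\ge1}\frac1{k!}\int f_kf'_k\dd\lambda_s^k,\qquad
\Var F'=\sum_{k\ge1}\frac1{k!}\int (f'_k)^2\dd\lambda_t^k,
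\]
and similarly for $\Var F$. Now use $\lambda_s^k\le e^{s-t}\lambda_t^k$ and the Cauchy--Schwarz inequality.
\end{proof}

Part~(d) is a Poisson version of the maximal correlation inequality of Dembo, Kagan, and Shepp~\cite{DKS}.

\subsection{Differences of a local statistic}

Fix a local statistic $H$ and $p\ge2$. Let $t\ge1$, $a\in\U$, and $u:=t-a_+$. Then $\lambda_t(O_a)\le e^u$ and $\lambda_t(O_{a+\one})=e^{u-d}$. If $N$ is Poisson with mean at most $Ce^u$ and $E$ is an event with $\P(E)\le w(u)$, then Cauchy--Schwarz gives
\begin{equation}\label{envelope}
\|(N+2)^K\,\I_E\|_p\le w(u).
\end{equation}
Apply this with $N=\#(\eta_t\cap O_a)$ and $E=\{\eta_t\cap O_{a+\one}=\emptyset\}$. By (L1) and~(L2),
\begin{equation}\label{Dxi}
\|D_x\xi_a(t)\|_p\le\I\{x\ge a\}\,w(u),\qquad
\|D^2_{x,y}\xi_a(t)\|_p\le\I\{x\wedge y\ge a\}\,w(u).
\end{equation}
Since $\E N^{Kp}\le Ce^u$ for $u\le0$, we also have
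\begin{equation}\label{xi}
\|\xi_a(t)\|_p\le Ce^{-|u|/p}.
\end{equation}

To integrate these bounds we introduce a weight. Put
\[
\kappa:=\frac1{2p},\qquad W(\zeta):=\min\{e^{\kappa\zeta},e^{2\zeta}\},\qquad W_x:=W(x_+-t).
\]
For $1\le k\le p$ we have $W(\zeta)^ke^{-\zeta}\le e^{-|\zeta|/2}$. Hence, for such~$k$,
\begin{equation}\label{Wint}
W_x^k\,\lambda_t(\mathrm dx)\le\mathrm dx\qquad\text{and}\qquad\int W_x^k\,\lambda_t(\mathrm dx)\le Ct^{d-1}.
\end{equation}
We claim that
\begin{equation}\label{key}
\I\{x\ge a\}\,w(u)\le CW_x\,e^{-\kappa|x-a|-\kappa|u|}.
\end{equation}
Indeed, let $x\ge a$ and $\zeta:=x_+-t$. Then $|x-a|=\zeta+u\ge0$, and so
\[
e^{\kappa|x-a|+\kappa|u|}w(u)=e^{\kappa\zeta}e^{2\kappa(u\vee0)}w(u)\le Ce^{\kappa\zeta-2(u\vee0)}\le CW(\zeta).
\]

\begin{lemma}\label{L:diff}
For $t\ge1$,
\[
\|D_xH(t)\|_p\le CW_x,\qquad\|D^2_{x,y}H(t)\|_p\le CW_xW_y\,e^{-\kappa|x-y|/2}.
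\]
Moreover, for every Borel set $S\subseteq\U$,
\begin{equation}\label{HS}
\Big\|\int_S\ol{\xi_a(t)}\dd a\Big\|_p\le C\,[1+\mu_t(S)]^{1/2},\quad\text{where }\mu_t(S):=\int_Se^{-\kappa|t-a_+|}\dd a.
\end{equation}
In particular, $\|\ol{H(t)}\|_p\le Ct^{(d-1)/2}$.
\end{lemma}

\begin{proof}
For the first bound, integrate \eqref{Dxi} over $a$ and use~\eqref{key}. For the second, write $w=\sqrt w\sqrt w$ and apply \eqref{key} to both $x$ and~$y$.

In the same way, $\|D_x\int_S\xi_a(t)\dd a\|_p\le CW_xf(x)$, where
\[
f(x):=\int_Se^{-\kappa|x-a|-\kappa|t-a_+|}\dd a.
\]
Here $f\le C$ and $\int f\dd x\le C\mu_t(S)$. By \eqref{Wint}, $\int(W_xf)^k\dd\lambda_t\le C\mu_t(S)$ for $k=2$ and $k=p$. Lemma~\ref{L:tools}(b) now gives~\eqref{HS}.
\end{proof}

\section{The covariance function}\label{S:cov}

\subsection{Existence}

The following lemma is proved in Appendix~\ref{A:sum}.

\begin{lemma}\label{L:sum}
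Suppose that $|\psi_t(a,b)|\le C_0e^{-(|a-b|+|t-a_+|)/2}$ for $t\ge1$ and $a,b\in\U$. Suppose also that $\psi_t(a,b)=\Psi(t-a_+,b-a)$ whenever $a,b\succ0$. Then
\[
\int_\U\int_\U\psi_t(a,b)\dd b\dd a=\frac{t^{d-1}}{(d-1)!}\int_\R\int_{\R^d}\Psi(u,z)\dd z\dd u+O(C_0t^{d-2}),
\]
with an implied constant depending only on~$d$.
\end{lemma}

\begin{proposition}\label{P:cov}
Let $H$ and $H'$ be local statistics. There are a function $r_{H,H'}(h)=O(e^{-h/2})$ and a constant $\theta_H\ge0$ such that, uniformly for $t\ge1$ and $h\ge0$,
\begin{align}
\Cov(H(t),H'(t+h))&=r_{H,H'}(h)\,t^{d-1}+O(e^{-h/2}t^{d-2}),\label{cov}\\
\cE(t):=\int\E[(D_xH(t))^2]\,\lambda_t(\mathrm dx)&=\theta_H\,t^{d-1}+O(t^{d-2}).\label{energy}
\end{align}
\end{proposition}

\begin{proof}
Since $2(a\vee b)_+=a_++b_++|a-b|$,
\begin{equation}\label{overlap}
\lambda_t(O_a\cap O_b)\le e^{t-(a\vee b)_+}=e^{(t-a_+)/2}\,e^{(t-b_+)/2}\,e^{-|a-b|/2}.
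\end{equation}
Let $\psi_t(a,b):=\Cov(\xi_a(t),\xi'_b(t+h))$. By Lemma~\ref{L:tools}(c), \eqref{Dxi}, and the inequality $e^{u/2}w(u)\le Ce^{-|u|/2}$,
\begin{align*}
|\psi_t(a,b)|&\le\lambda_t(O_a\cap O_b)\,w(t-a_+)\,w(t+h-b_+)\\
&\le Ce^{-h/2}\,e^{-(|a-b|+|t-a_+|)/2}.
\end{align*}
The map $(x,s)\mapsto(x+v,s+v_+)$ preserves the density $e^{s-x_+}$. By (L1) and (L3), for $a,b\succ0$ the value $\psi_t(a,b)$ therefore depends only on $(t-a_+,b-a)$ and~$h$. Lemma~\ref{L:sum} gives \eqref{cov}, with $r_{H,H'}(h)$ equal to the double integral of $\Psi$ divided by $(d-1)!$.

For \eqref{energy}, apply the same argument to $\int\E[D_x\xi_a(t)\,D_x\xi_b(t)]\,\lambda_t(\mathrm dx)$. It obeys the same bound with $h=0$.
\end{proof}

For $h<0$ put $r_{H,H'}(h):=r_{H',H}(-h)$, and let $\sigma_H^2:=r_{H,H}(0)$. We check in Section~\ref{S:typical} that these are the limits in Theorem~\ref{T:typical}.

\subsection{Short time increments}

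\begin{proposition}\label{P:short}
We have $\frac{\mathrm d}{\mathrm dt}\E H(t)=O(t^{d-1})$. For $t\ge1$, $0<h\le1$, and $p\ge2$,
\begin{equation}\label{osc}
\Big\|\sup_{t\le s\le t+h}\big|\ol{H(s)}-\ol{H(t)}\big|\Big\|_p\le C(1+ht^{d-1})^{1/2}.
\end{equation}
Moreover $|r_{H,H}(h)|\le\sigma_H^2e^{-|h|/2}$ for all $h$, and
\begin{equation}\label{cusp}
r_{H,H}(h)=\sigma_H^2-\tfrac12\theta_H|h|+O(|h|^{3/2})\quad\text{as }h\to0.
\end{equation}
Finally, $\theta_H\ge\sigma_H^2$, and $\theta_H>0$ implies $\sigma_H>0$.
\end{proposition}

\begin{proof}
Let $\Lambda(s):=\int D_xH(s)\,\lambda_s(\mathrm dx)$. Summing the jumps of $H(\cdot)$ gives
\begin{equation}\label{dynkin}
H(t+h)-H(t)=\int_{t<s\le t+h}D_xH(\eta_{s-})\dd(\Pi-\nu)+\int_t^{t+h}\Lambda(s)\dd s.
\end{equation}
By Lemma~\ref{L:diff} and \eqref{Wint}, $\E\Lambda(t)=O(t^{d-1})$, which is the first assertion. The same bounds give
\[
\|D_y\Lambda(t)\|_p\le\int\|D^2_{x,y}H(t)\|_p\,\lambda_t(\mathrm dx)\le CW_y.
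\]
So $\|\ol{\Lambda(t)}\|_p\le Ct^{(d-1)/2}$ by Lemma~\ref{L:tools}(b). Center \eqref{dynkin} and apply Lemma~\ref{L:tools}(a) to its first term. This gives~\eqref{osc}.

That first term has variance $\int_t^{t+h}\cE(s)\dd s$. Hence
\[
\big\|\ol{H(t+h)}-\ol{H(t)}\big\|_2=\Big(\int_t^{t+h}\cE(s)\dd s\Big)^{1/2}+O(ht^{(d-1)/2}).
\]
Divide by $t^{(d-1)/2}$ and let $t\to\infty$. We obtain
\[
\sqrt{2\sigma_H^2-2r_{H,H}(h)}=\sqrt{\theta_Hh}+O(h),
\]
which gives~\eqref{cusp}. The bound $|r_{H,H}(h)|\le\sigma_H^2e^{-|h|/2}$ follows from Lemma~\ref{L:tools}(d). Comparing it with \eqref{cusp} gives $\theta_H\ge\sigma_H^2$. If $\sigma_H=0$, then $r_{H,H}$ vanishes identically, and \eqref{cusp} forces $\theta_H=0$.
\end{proof}

\subsection{Positivity}

By Proposition~\ref{P:short}, a lower bound on the variance requires only that one added point change the statistic often enough.

\begin{proposition}\label{P:positive}
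Let $H$ be $\rho$ or $\gamma$ or, if $d\ge4$, any nontrivial linear combination of them. Then $\theta_H>0$, and hence $\sigma_H>0$.
\end{proposition}

\begin{proof}
For $v\succ0$ let $C_v:=v+(1,2)^d$. Say that $A$ has a \emph{pocket} at $v$ if $A\cap O_v=\{y^{(1)},\dots,y^{(d)}\}$, where $y^{(j)}-v$ has its $j$th coordinate in $(0,1)$ and its other coordinates in $(2,3)$. Then $g:=(y^{(1)}_1,\dots,y^{(d)}_d)$ is a generator of~$A$, by~\eqref{witness}.

Add a finite set $P\subset C_v$ to~$A$. Suppose that a current record or generator is created or destroyed at~$z$. Then $z\in\RS(A)$ and $z\le x$ for some $x\in P$. This forces $z\ge g$, since $z_j<g_j$ would imply $z\prec y^{(j)}$. Therefore no current record of $A$ is lost, and no generator other than $g$ is lost. Also, since $z\ge g\succ v$, the difference $H(A\cup P)-H(A)$ depends only on the positions of $P$ and the $y^{(j)}$ relative to~$v$.

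We claim that, for some $k$, this difference is nonzero on a set of configurations with $\#P=k$ that has positive Lebesgue measure. If $P=\{x\}$, then $x$ becomes a current record. The generator $g$ is replaced by $d$ generators, the $j$th obtained by raising $g_j$ to~$x_j$. So $\rho$ grows by $1$ and $\gamma$ by $d-1$. This proves the claim for $\rho$ and for~$\gamma$.

Now let $d\ge4$. Call coordinate $j$ \emph{low} if it is in $v_j+(1,\frac32)$ and \emph{high} if it is in $v_j+(\frac32,2)$. Choose $x^{(1)},\dots,x^{(N)}$ with coordinates $1$ and $2$ low and all others high, such that $x^{(i)}_1$ strictly increases and $x^{(i)}_2$ strictly decreases with~$i$. Choose $\tilde x^{(1)},\dots,\tilde x^{(N)}$ in the same way, using coordinates $3$ and~$4$. These conditions define an open set of configurations~$P$. For $1\le i,l<N$, the point
\[
\big(x^{(i)}_1,\ x^{(i+1)}_2,\ \tilde x^{(l)}_3,\ \tilde x^{(l+1)}_4,\ g_5,\dots,g_d\big)
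\]
lies in $\RS(A\cup P)$. It has the witnesses $x^{(i)},x^{(i+1)},\tilde x^{(l)},\tilde x^{(l+1)},y^{(5)},\dots,y^{(d)}$, so it is a generator. Thus $\gamma$ grows by at least $(N-1)^2-1$, while $\rho$ grows by at most $2N$. Taking $N$ large proves the claim whenever $\gamma$ has a nonzero coefficient in~$H$.

Add the $k$ points one at a time. For some $j\le k$, the $j$th addition changes $H$ on a set of configurations of positive measure. If $t\le v_+<t+1$, then $(\eta_t\cap O_v)-v$ is a Poisson process with intensity between $e^{-1}\lambda_0$ and~$\lambda_0$. On the event that it has $d+j-1$ points, its density is bounded below on bounded sets. Hence
\[
\int_{C_v}\E[(D_xH(t))^2]\,\lambda_t(\mathrm dx)\ge c,
\]
with $c>0$ independent of $t$ and~$v$. For large $t$ there are at least $ct^{d-1}$ integer vectors $v\succ0$ with $t\le v_+<t+1$, and their cubes $C_v$ are disjoint. So $\theta_H>0$ by~\eqref{energy}.
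\end{proof}

\section{Proof of Theorem~\ref{T:typical}}\label{S:typical}

We return to a fixed sample size by the next lemma, proved in Appendix~\ref{A:depo}.

\begin{lemma}\label{L:depo}
Uniformly for $n\le e^t\le n+1$, we have $\|H_n-H(t)\|_2=O(n^{-1/13})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:typical}]
Parts (a) and (b) follow from Lemma~\ref{L:depo} and Propositions \ref{P:cov}, \ref{P:short}, and~\ref{P:positive}.

(c)~Let $F$ be a functional with mean $0$ and variance~$1$ of a Poisson process with intensity~$\lambda$. Put $a_x:=\|D_xF\|_4$ and $b_{xy}:=\|D^2_{x,y}F\|_4$, and suppose $\int a_x^2\,\lambda(\mathrm dx)<\infty$. By \cite[Theorem~1.2]{LPS} and H\"older's inequality, $\sup_z|\P(F\le z)-\Phi(z)|$ is at most an absolute constant times
\begin{multline*}
\Big[\int\Big(\int(a_x+b_{xy})\,b_{xy}\,\lambda(\mathrm dx)\Big)^2\lambda(\mathrm dy)\Big]^{1/2}+\|F\|_4\int a_x^3\,\lambda(\mathrm dx)\\
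+\Big[\int a_x^4\,\lambda(\mathrm dx)+\iint(a_x^2+b_{xy}^2)\,b_{xy}^2\,\lambda(\mathrm dx)\,\lambda(\mathrm dy)\Big]^{1/2}.
\end{multline*}
Let $t:=\L n$, and let $F$ be $H(t)$ standardized. By \eqref{cov} and Lemma~\ref{L:diff} with $p=4$, for large $n$ we have $\|F\|_4\le C$ and
\[
a_x\le Ct^{-(d-1)/2}W_x,\qquad b_{xy}\le Ct^{-(d-1)/2}W_xW_y\,e^{-\kappa|x-y|/2}.
\]
Only powers $W^k$ with $1\le k\le4$ occur in the integrals. Use the first bound in \eqref{Wint} for inner integrals and the second for outer ones. Each of the three terms is then $O(t^{-(d-1)/2})$.

By Lemma~\ref{L:depo}, $F$ and the standardized $H_n$ differ by more than $n^{-1/26}$ with probability $O(n^{-1/13})$. So the bound passes to~$H_n$.

If $H$ is integer-valued, Chebyshev's inequality shows that $H_n$ has an atom of mass at least $c(\L n)^{-(d-1)/2}$. Its distance from any continuous distribution function is at least half that mass.
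\end{proof}

\begin{example}\label{E:2}
Let $d=2$ and $m\le n$. List $A_n$ in decreasing order of first coordinate. Let $Y_j$ be the second coordinate of the $j$th point, and let $\beta_j$ indicate whether that point is in~$A_m$. The $Y_j$ are i.i.d.\ and independent of the exchangeable sequence $(\beta_j)$. We have $\rho_n=\sum_kI_k$ and $\rho_m=\sum_jI'_j$, where
\[
I_k:=\I\Big\{Y_k=\max_{i\le k}Y_i\Big\},\qquad I'_j:=\I\Big\{\beta_j=1,\ Y_j=\max_{i\le j:\,\beta_i=1}Y_i\Big\}.
\]
If $k>j$, then $I_k$ is independent of $(\beta_i)$ and the relative order of $Y_1,\dots,Y_{k-1}$, and hence of~$I'_j$. If $k<j$, then $I'_j$ is symmetric in the first $k$ pairs $(Y_i,\beta_i)$, so again $\Cov(I_k,I'_j)=0$. Finally, $\E[I_jI'_j]=m/(nj)$ and $\E I_j\,\E I'_j\le j^{-2}$. Thus
\[
\Cov(\rho_m,\rho_n)=\frac mn\L n+O(1).
\]
So $r_{\rho,\rho}(h)=e^{-|h|}$, $\sigma_\rho^2=1$, and $\theta_\rho=2$.
\end{example}

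\section{Approximation by independent blocks}\label{S:blocks}

In this section we approximate $H(\cdot)$ by a sum of independent bounded processes, each supported on a short time interval. Fix
\[
\alpha:=\frac1{4(d+9)}.
\]

Consider the dyadic cubes $Q=v+[0,\ell)^d$ with \emph{side} $\ell\in\{1,2,4,\dots\}$ and $0\le v\in\ell\mathbb Z^d$. The \emph{level} of $Q$ is the integer $m:=v_+$. Call $Q$ \emph{small} if $\ell\le(1+m)^\alpha$. Unit cubes are small, and each point lies in only finitely many small cubes. So the maximal small cubes form a partition $\cQ$ of $[0,\infty)^d$.

The dyadic parent of a cube $Q\in\cQ$ is not small and has level at least $m-d\ell$. Hence $1+m\le(2\ell)^{1/\alpha}+d\ell$. It follows that
\begin{equation}\label{side}
c(1+a_+)^\alpha\le\ell\le(1+a_+)^\alpha\qquad\text{for }a\in Q\in\cQ.
\end{equation}

The \emph{core} of $Q$ is $Q^\circ:=v+(0,\ell-2\sqrt\ell)^d$; it is empty if $\ell\le4$. Call $Q$ \emph{active} at time $t$ if $|t-m|\le(d+1)\ell$. Define
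\[
U_Q(t):=\int_{Q^\circ}\xi_a(\eta_t\cap Q)\dd a,\qquad
Y_Q(t):=U_Q(t)\,\I\{Q\text{ is active at }t,\ |U_Q(t)|\le\ell^{d+1}\},
\]
and let $H^*(t):=\sum_{Q\in\cQ}Y_Q(t)$. The processes $Y_Q(\cdot)$ are independent, because they depend on disjoint parts of~$\Pi$. Note also that $H^*(t)$ is a function of~$\eta_t$.

\begin{proposition}\label{P:blocks}
For $p\ge2$ and $t\ge1$,
\[
\big\|\ol{H(t)}-\ol{H^*(t)}\big\|_p\le Ct^{(d-1)/2-\alpha/4}.
\]
\end{proposition}

\begin{proof}
Call a quantity \emph{negligible} if it decays faster than every power of~$t$. The cubes active at $t$ have side $\ell=\Theta(t^\alpha)$. They lie in the slab $\{a\ge0:|a_+-t|\le Ct^\alpha\}$, which has volume $O(t^{d-1+\alpha})$.

\emph{Inactive cubes.} If $a$ lies in an inactive cube, then $|t-a_+|\ge\ell$. By \eqref{side} this implies $|t-a_+|\ge ct^\alpha$. By \eqref{xi}, the integral of $\|\xi_a(t)\|_p$ over all inactive cubes is negligible.

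\emph{Corridors.} Let $S$ be the union of $\U\setminus[0,\infty)^d$ and the sets $Q\setminus Q^\circ$ with $Q$ active. The first part has $\mu_t$-measure $O(t^{d-2})$. Up to a null set, $Q\setminus Q^\circ$ is covered by $d$ boxes, each with one side at most $2\sqrt\ell$ and $d-1\ge1$ sides equal to~$\ell$. Integrating $e^{-\kappa|t-a_+|}$ first along one of these latter sides gives $\mu_t(Q\setminus Q^\circ)\le C\ell^{d-3/2}$. Since $Q$ has volume $\ell^d$,
\[
\mu_t(S)\le Ct^{d-2}+Ct^{d-1+\alpha}\,t^{-3\alpha/2}\le Ct^{d-1-\alpha/2}.
\]
By \eqref{HS}, the centered integral of $\xi_a(t)$ over $S$ has norm $O(t^{(d-1)/2-\alpha/4})$.

\emph{Active cores.} Let $Q$ be active, $a\in Q^\circ$, and $u:=t-a_+$. Both $|\xi_a(\eta_t)|$ and $|\xi_a(\eta_t\cap Q)|$ are at most
\[
\Xi_a:=K\,[\#(\eta_t\cap O_a)]^K\,\I\{\eta_t\cap O_{a+\one}\cap Q=\emptyset\}.
\]
The set $O_{a+\one}\cap Q$ contains $a+[1,2]^d$, whose $\lambda_t$-measure is $ce^u$. So $\|\Xi_a\|_{2p}\le w(u)$ by~\eqref{envelope}. The two values of $\xi_a$ agree unless $\eta_t$ meets $O_a\setminus Q$, which has probability at most $d\,e^{u-2\sqrt\ell}$. By Cauchy--Schwarz,
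\[
\|\xi_a(\eta_t)-\xi_a(\eta_t\cap Q)\|_p\le w(u)\,e^{(u-2\sqrt\ell)/(2p)}\le Ce^{-\sqrt\ell/p},
\]
which is negligible. The bound on $\Xi_a$ also gives $\|U_Q(t)\|_k=O(\ell^d)$ for every~$k$. Hence $\|U_Q(t)-Y_Q(t)\|_p$ is negligible, by Markov's inequality. These errors remain negligible after integration over $a$ and summation over the active cubes.
\end{proof}

\section{Proofs of Theorem~\ref{T:strong} and Corollary~\ref{C:strong}}\label{S:strong}

\subsection{Two couplings}

The first coupling is Zaitsev's theorem \cite[Theorem~1.1]{Zai}, combined with the Strassen--Dudley theorem.

\begin{theorem}[Zaitsev~\cite{Zai}]\label{T:Zai}
Let $Y$ be a finite sum of independent centered random vectors in $\R^k$, each of Euclidean norm at most~$\tau$. For each $z>0$, one can couple $Y$ with a centered Gaussian vector of the same covariance so that their Euclidean distance exceeds $z$ with probability at most
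\[
c_1k^{5/2}\exp\big(-c_2z/(k^{5/2}\tau)\big).
\]
Here $c_1$ and $c_2$ are absolute positive constants.
\end{theorem}

The second coupling corrects the covariance of an infinite Gaussian sequence.

\begin{lemma}\label{L:gauss}
Let $(Y_i)$ and $(Y'_i)$ be centered Gaussian sequences with covariance matrices $\Sigma$ and~$\Sigma'$. Suppose that $\delta_i:=\sum_j|\Sigma_{ij}-\Sigma'_{ij}|$ is finite for each~$i$. Then the sequences can be coupled so that $\|Y_i-Y'_i\|_p\le C\sqrt{\delta_i}$ for all $i$ and $p$, with $C$ depending only on~$p$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the diagonal matrix with entries~$\delta_i$. The symmetric matrix $\Delta+\Sigma-\Sigma'$ is diagonally dominant with nonnegative diagonal, so it is a covariance matrix. Add to $Y$ an independent centered Gaussian sequence $N$ with covariance~$\Delta$. Add to $Y'$ an independent one, $N'$, with covariance $\Delta+\Sigma-\Sigma'$. The two sums have the same law, so we may couple them to be equal. Then $Y_i-Y'_i=N'_i-N_i$, and each term on the right has variance at most $2\delta_i$.
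\end{proof}

All random elements below take values in Polish spaces. Successive couplings can therefore be combined on one extension of the original space, by means of regular conditional distributions.

\subsection{The strong approximation}

\begin{proof}[Proof of Theorem~\ref{T:strong}]
Let $r(h)$ be the matrix with entries $r_{H,H'}(h)$, where $H$ and $H'$ run over the components of~$\bH$. By \eqref{cov}, $r$ is a limit of covariance functions. So there is a centered stationary Gaussian process $Z$ with covariance~$r$. By \eqref{cusp}, $\E|Z(t+h)-Z(t)|^2\le C|h|$. Dudley's entropy bound then gives a continuous version satisfying
\begin{equation}\label{Zosc}
\Big\|\sup_{|s|\le h}|Z(t+s)-Z(t)|\Big\|_p\le C\sqrt h.
\end{equation}

Apply Section~\ref{S:blocks} to each component of $\bH$, obtaining vectors $Y_Q(t)$ and $\bH^*(t)$. We first work on the grid
\[
t_i:=i^{1/(1+\alpha/8)},\qquad i\ge1,
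\]
whose spacings satisfy $t_{i+1}-t_i=\Theta(t_i^{-\alpha/8})$.

\smallskip\noindent\emph{Step 1: coupling the blocks.}
For $m\ge0$, let $I_m$ be the set of $i$ with $|t_i-m|\le(d+1)(1+m)^\alpha$. A cube of level $m$ can be active at $t_i$ only if $i\in I_m$. Consider the vectors
\[
\mathbf Y_m:=\sum_{Q\in\cQ\text{ of level }m}\big(\ol{Y_Q(t_i)}\big)_{i\in I_m},\qquad m\ge0.
\]
They are independent. As $m\to\infty$, the dimension of $\mathbf Y_m$ is $k=O(m^{2\alpha})$. Its independent summands have Euclidean norm at most $\tau=O(m^{(d+2)\alpha})$. Thus $k^{5/2}\tau=O(m^{(d+7)\alpha})$.

Apply Theorem~\ref{T:Zai} with $z=(1+m)^{(d+8)\alpha}$, independently for each~$m$. The failure probabilities are $O(m^{5\alpha}\exp(-cm^\alpha))$, which is summable. So there are independent centered Gaussian vectors $\mathbf G_m$, with the same covariances as the $\mathbf Y_m$, whose distance from $\mathbf Y_m$ is almost surely $O(m^{(d+8)\alpha})$.

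Let $G_i$ be the sum of the $i$-entries of those $\mathbf G_m$ with $i\in I_m$. Then $(G_i)$ is a Gaussian sequence with the covariance of $(\bH^*(t_i))$. For each $i$ there are $O(t_i^\alpha)$ such levels $m$, and each is $O(t_i)$. Hence
\begin{equation}\label{step1}
\ol{\bH^*(t_i)}-G_i=O\big(t_i^{(d+9)\alpha}\big)=O\big(t_i^{1/4}\big)\as
\end{equation}

\noindent\emph{Step 2: correcting the covariance.}
We compare the matrix blocks
\[
\Sigma_{ij}:=(t_it_j)^{-(d-1)/2}\Cov(\bH^*(t_i),\bH^*(t_j))\quad\text{and}\quad\Sigma'_{ij}:=r(t_j-t_i).
\]
Both are $O(e^{-|t_i-t_j|/2})$. For $\Sigma$ this follows from Lemma~\ref{L:tools}(d), since $\bH^*(t)$ is a function of $\eta_t$ with variance $O(t^{d-1})$. So the indices $j$ with $|t_j-t_i|>2\L t_i$ contribute $O(t_i^{\alpha/8-1})$ to $\sum_j|\Sigma_{ij}-\Sigma'_{ij}|$.

There are $O(t_i^{\alpha/8}\L t_i)$ other indices~$j$. For these, Proposition~\ref{P:blocks} and \eqref{cov} give $\Sigma_{ij}-\Sigma'_{ij}=O(t_i^{-\alpha/4})$. Thus every row sum is finite, and as $i\to\infty$
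\[
\sum_j|\Sigma_{ij}-\Sigma'_{ij}|=O\big(t_i^{-\alpha/8}\L t_i\big).
\]
By Lemma~\ref{L:gauss} and (BC), we can couple $Z$ with $(G_i)$ so that
\begin{equation}\label{step2}
t_i^{-(d-1)/2}G_i-Z(t_i)=O(t_i^{-\eps})\as\qquad\text{for all }\eps<\alpha/16.
\end{equation}

\noindent\emph{Step 3: filling in the grid.}
By Proposition~\ref{P:blocks}, \eqref{osc}, and \eqref{Zosc}, each of
\begin{gather*}
\ol{\bH(t_i)}-\ol{\bH^*(t_i)},\qquad\sup_{t_i\le t\le t_{i+1}}\big|\ol{\bH(t)}-\ol{\bH(t_i)}\big|,\\
\sup_{t_i\le t\le t_{i+1}}\big|t^{(d-1)/2}Z(t)-t_i^{(d-1)/2}Z(t_i)\big|
\end{gather*}
has $L^p$-norm $O(t_i^{(d-1)/2-\alpha/16})$ for every~$p$. Combine (BC) with \eqref{step1} and~\eqref{step2}. Almost surely, as $t\to\infty$,
\begin{equation}\label{poissonstrong}
\ol{\bH(t)}=t^{(d-1)/2}\big[Z(t)+O(t^{-\eps})\big]\qquad\text{for all }\eps<\alpha/16.
\end{equation}

\noindent\emph{Step 4: returning to discrete time.}
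Take $t=\L\Gamma_n$ in \eqref{poissonstrong}, so that $\bH(t)=\bH_n$. Almost surely $|\L\Gamma_n-\L n|\le n^{-1/3}$ for all large~$n$. For $|t-\L n|\le n^{-1/3}$, Proposition~\ref{P:short} and Lemma~\ref{L:depo} give $\E\bH(t)=\E\bH_n+o(1)$ uniformly. By \eqref{Zosc} and (BC),
\begin{equation}\label{Zn}
\sup_{|t-\L n|\le n^{-1/3}}|Z(t)-Z(\L n)|=O(n^{-1/7})\as
\end{equation}
Also $Z(t)=O(t)$ almost surely, so replacing $t^{(d-1)/2}$ by $(\L n)^{(d-1)/2}$ costs $o(1)$. Since $\alpha/16=1/[64(d+9)]$, the theorem follows.
\end{proof}

\subsection{Boundaries}

We use two classical results. Let $\widehat Z$ be a continuous centered stationary Gaussian process whose covariance decays exponentially and equals $1-C_1|h|+o(|h|)$ as $h\to0$, where $C_1>0$. Put $I(\phi):=\int^\infty\phi(t)e^{-\phi(t)^2/2}\dd t$.

Qualls and Watanabe~\cite{QW} proved, for positive nondecreasing $\phi$, that the event $\{\widehat Z(t)>\phi(t)$ for arbitrarily large $t\}$ has probability $0$ if $I(\phi)<\infty$ and probability $1$ otherwise. Pickands' theorem \cite[Theorem~12.3.5]{LLR} states that
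\begin{equation}\label{pickands}
\sqrt{2\L T}\,\max_{0\le t\le T}\widehat Z(t)-2\L T-\tfrac12\L_2T-\L(C_1/\sqrt\pi)\ \overset{\mathcal L}{\longrightarrow}\ G.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C:strong}]
By Theorem~\ref{T:typical}(a), both results apply to $\widehat Z:=Z/\sigma_H$, with $C_1=\theta_H/(2\sigma_H^2)$. By Theorem~\ref{T:strong} and \eqref{Zn}, for some $\eps>0$,
\begin{equation}\label{transfer}
\widehat H_{\lfloor e^t\rfloor}=\widehat Z(t)+O(t^{-\eps})\as
\end{equation}

(a)~This follows from \eqref{transfer} and stationarity.

(b)~Since $-H$ is also a local statistic, it suffices to treat the plus sign. First suppose that $\phi(t)\le\phi_0(t):=2\sqrt{\L t}$ for large~$t$. The functions $\phi_\pm:=\phi\pm1/\phi$ are eventually nondecreasing, and $I(\phi_\pm)$ is finite exactly when $I(\phi)$ is. The error in \eqref{transfer} is $o(1/\phi(t))$.

If $I(\phi)<\infty$, then eventually $\widehat Z\le\phi_-$, and hence eventually $\widehat H_n\le\phi(\L n)$. If $I(\phi)=\infty$, then $\widehat Z(t)>\phi_+(t)$ for arbitrarily large~$t$. For such $t$ and $n=\lfloor e^t\rfloor$ we get $\widehat H_n>\phi(t)\ge\phi(\L n)$.

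For general $\phi$, pass to $\phi\wedge\phi_0$. Since $I(\phi_0)<\infty$, this changes neither the finiteness of the integral nor the probability in question.

(c)~Let $T:=\L n$. By the two integral tests, almost surely the maxima of $\widehat H_{\lfloor e^t\rfloor}$ and $\widehat Z(t)$ over $t\le\sqrt T$ are at most $(1+o(1))\sqrt{\L T}$. The maximum in \eqref{pickands} is asymptotic to $\sqrt{2\L T}$ in probability, so this range of $t$ can be ignored. Over $\sqrt T\le t\le T$ the two maxima differ by $O(T^{-\eps/2})$, by~\eqref{transfer}. Now apply~\eqref{pickands}.
\end{proof}

\section{Proofs of Theorem~\ref{T:records} and Corollary~\ref{C:records}}\label{S:records}

In this section, integrals in $a$ and $b$ are over $(0,\infty)^d$ unless another range is shown, and $\eps>0$ is arbitrarily small.

\subsection{A martingale}

Let $V(A)$ be the Lebesgue measure of the dominated region $[0,\infty)^d\setminus\RS(A)$. Put
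\[
q(A):=\iint_{\RS(A)^2}e^{-(a\vee b)_+}\dd a\dd b-\int_{\RS(A)}e^{-a_+}\dd a.
\]

\begin{lemma}\label{L:mart}
The sequence $M_n:=R_n-V_n$ is a martingale with $M_0=0$. Its increments $\Delta_n:=M_n-M_{n-1}$ satisfy
\[
\E\big[\Delta_{n+1}^2\,\big|\,X^{(1)},\dots,X^{(n)}\big]=q(A_n),\qquad\E\Delta_{n+1}^4=O\big(n^{-1}(\L n)^{d-1}\big).
\]
\end{lemma}

In dimension one, $V_n$ is the sample maximum and this martingale is known; see Gouet, L\'opez, and Sanz~\cite{GLS}.

\begin{proof}
Condition on the first $n$ observations and write $X:=X^{(n+1)}$. Then $\Delta_{n+1}=I-Y$, where
\[
I:=\I\{X\in\RS(A_n)\},\qquad Y:=\int_{\RS(A_n)}\I\{a\prec X\}\dd a.
\]
The density of $X$ at $a$ and the probability $\P(a\prec X)$ both equal $e^{-a_+}$. So $I$ and $Y$ have the same conditional mean, namely the single integral in $q(A_n)$.

If $Y>0$, then $I=1$, because $\RS(A_n)$ is an up-set. Hence $\Delta_{n+1}^2=I-2Y+Y^2$. The conditional mean of $Y^2$ is the double integral in $q(A_n)$. This gives the conditional variance.

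Unconditionally, $\P(a\in\RS(A_n))\le\exp(-e^{t-a_+})$ with $t:=\L n$. Thus $\E I=O(n^{-1}t^{d-1})$. By Minkowski's inequality and \eqref{key} with $p=4$, the conditional $L^4$-norm of $Y$ given $X=x$ is at most $CW_x$. So \eqref{Wint} gives
\[
\E Y^4\le Cn^{-1}\int W_x^4\,\lambda_t(\mathrm dx)=O(n^{-1}t^{d-1}).\qedhere
\]
\end{proof}

\subsection{Concentration of the volume and of the variance clock}

Let
\[
V(t):=V(\eta_t),\qquad\tilde q(t):=e^tq(\eta_t),\qquad J(t):=\int_1^t\tilde q(s)\dd s.
\]
With $\chi_a:=\I\{a\in\RS(\eta_t)\}$, we have $V(t)=\int(1-\chi_a)\dd a$ and
\begin{equation}\label{qtilde}
\tilde q(t)=\iint\chi_a\chi_b\,e^{t-(a\vee b)_+}\dd a\dd b-\int\chi_a\,e^{t-a_+}\dd a.
\end{equation}
Since $1-\E\chi_a=\P(t+G>a_+)$,
\begin{equation}\label{EV}
\E V(t)=\frac{\E[((t+G)\vee0)^d]}{d!}=\frac{(t+\gamma_{\rm E})^d}{d!}+O(t^{d-2}).
\end{equation}

\begin{lemma}\label{L:VJ}
Almost surely,
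\[
\ol{V(t)}=O(t^{(d-1)/2+\eps})\qquad\text{and}\qquad J(t)=v_dt^d+O(t^{d-1+\eps}).
\]
\end{lemma}

\begin{proof}
We first compute $\E\tilde q(t)$. The mean of the single integral in \eqref{qtilde} is
\[
\frac{\mathrm d}{\mathrm dt}\E V(t)=\frac{t^{d-1}}{(d-1)!}+O(t^{d-2}).
\]
For the double integral, note that $\|\chi_a\chi_b\|_p\le w(t-a_+)\,w(t-b_+)$. By \eqref{overlap}, Lemma~\ref{L:sum} applies to the mean of the integrand, extended by zero to $\U^2$. Since $\E[\chi_a\chi_b]=\exp(-\lambda_t(O_a\cup O_b))$, the corresponding function is
\[
\Psi(u,z)=e^{u-|z\vee0|}\exp\big[-e^{u-|z\vee0|}\big(e^{|z\vee0|}+e^{|z\wedge0|}-1\big)\big].
\]
Its integral over $u$ is the integrand in~\eqref{vd}. Hence $\E\tilde q(t)=d\,v_dt^{d-1}+O(t^{d-2})$, and so $\E J(t)=v_dt^d+O(t^{d-1})$.

Next we bound the fluctuations. We have
\[
|D_x\chi_a|\le\I\{x\ge a\}\chi_a,\qquad|D_x(\chi_a\chi_b)|\le(\I\{x\ge a\}+\I\{x\ge b\})\,\chi_a\chi_b.
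\]
So \eqref{overlap} and \eqref{key} give
\[
\|D_xV(t)\|_p+\|D_x\tilde q(t)\|_p\le\int\I\{x\ge a\}\,w(t-a_+)\dd a\le CW(x_+-t).
\]
Since $\int_{-\infty}^\zeta W\le W(\zeta)/\kappa$, it follows that
\[
\|D_{(x,s)}J(t)\|_p\le C\,\I\{s\le t\}\,W(x_+-(s\vee1)).
\]
Lemma~\ref{L:tools}(b) and \eqref{Wint} now yield $\|\ol{V(t)}\|_p\le Ct^{(d-1)/2}$ and $\|\ol{J(t)}\|_p\le Ct^{d/2}$.

As $d/2\le d-1$, (BC) proves both assertions along the sequence $t=i^{1/d}$. Between consecutive such times the means of $V$ and $J$ change by $O(1)$. Both processes are nondecreasing, because $q\ge0$ by Lemma~\ref{L:mart}. So the assertions hold for all~$t$.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{T:records}]
By Lemma~\ref{L:mart} and the inequality $0\le e^{-nz}-(1-z)^n\le nz^2e^{-nz}$ for $0\le z\le1$,
\begin{equation}\label{ER}
\E R_n=\E V_n=\int\big[1-(1-e^{-a_+})^n\big]\dd a=\E V(\L n)+o(1).
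\end{equation}
Also $V_n=V(\L\Gamma_n)$, and $\L\Gamma_n=\L n+O(n^{-1/3})$ almost surely. So Lemma~\ref{L:VJ} gives
\begin{equation}\label{RM}
R_n-\E R_n=M_n+O\big((\L n)^{(d-1)/2+\eps}\big)\as
\end{equation}

We use the Skorokhod embedding for martingales \cite[Theorem~A.1]{HH}. It provides a Brownian motion $B$ and variables $\tau_i\ge0$ with $M_n=B(\tau_1+\dots+\tau_n)$. The variables $\tau_i-\Delta_i^2$ are martingale differences, and $\E\tau_i^2\le C\E\Delta_i^4$. Thus each of the sequences
\[
\tau_i-\Delta_i^2,\qquad\Delta_i^2-q(A_{i-1}),\qquad q(A_{i-1})\,[1-(\Gamma_i-\Gamma_{i-1})]
\]
is a martingale difference sequence for a suitable filtration. By Lemma~\ref{L:mart} and Jensen's inequality, each has second moments $O(i^{-1}(\L i)^{d-1})$. After division by $(\L i)^{d/2+\eps}$, the second moments are summable. Martingale convergence and Kronecker's lemma show that the three partial sums are almost surely $o((\L n)^{d/2+\eps})$.

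A change of variables gives
\[
\sum_{i\le n}q(A_{i-1})(\Gamma_i-\Gamma_{i-1})=\int_{-\infty}^{\L\Gamma_n}\tilde q(s)\dd s=J(\L\Gamma_n)+O(1)\as
\]
Add the three partial sums and apply Lemma~\ref{L:VJ}. We obtain
\[
\tau_1+\dots+\tau_n=v_d(\L n)^d+O\big((\L n)^{d-1+\eps}\big)\as
\]
For $0<\beta<1$, (BC) gives $\sup_{|h|\le s^\beta}|B(s+h)-B(s)|=O(s^{\beta/2+\eps})$ almost surely. Take $s=v_d(\L n)^d$ and $\beta$ slightly larger than $(d-1)/d$. Then
\[
M_n=B\big(v_d(\L n)^d\big)+O\big((\L n)^{(d-1)/2+\eps}\big)\as,
\]
and \eqref{RM} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:records}]
Part~(a) follows from Brownian scaling and the law of the iterated logarithm for~$B$.

For (b), put $t:=\L T_m$. Since $R_{T_m}=m$, Theorem~\ref{T:records}, \eqref{EV}, and \eqref{ER} give
\[
d!\,m=(t+\gamma_{\rm E})^d+d!\,B(v_dt^d)+O\big(t^{d-2}+t^{(d-1)/2+\eps}\big)\as
\]
Here $B(v_dt^d)=O(t^{d/2+\eps})$. If $d\ge3$, everything after the first term on the right is $o(t^{d-1})$. Taking $d$th roots proves the claim.

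If $d=2$, then $t^2=2m+O(t^{1+\eps})$. The bound on Brownian increments used above gives $B(v_2t^2)=B(2v_2m)+O(t^{1/2+\eps})$. Taking square roots,
\[
\L T_m=\sqrt{2m}-\gamma_{\rm E}-\frac{B(2v_2m)}{\sqrt{2m}}+o(1)\as
\]
Now apply the law of the iterated logarithm for $B$, and use $2v_2=1+\pi^2/3$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{L:sum}}\label{A:sum}

Every pair $(u,z)$ has the form $(t-a_+,b-a)$ with $t\ge1$ and $a,b\succ0$. Hence $|\Psi(u,z)|\le C_0e^{-(|u|+|z|)/2}$. It follows that
\begin{align*}
\int_{a\succ0}\int_{\R^d}\Psi(t-a_+,b-a)\dd b\dd a
&=\int_{-\infty}^t\frac{(t-u)^{d-1}}{(d-1)!}\int_{\R^d}\Psi(u,z)\dd z\dd u\\
&=\frac{t^{d-1}}{(d-1)!}\int_\R\int_{\R^d}\Psi(u,z)\dd z\dd u+O(C_0t^{d-2}).
\end{align*}
Extend both the integrand on the left and $\psi_t$ by zero to $\U\times\R^d$. They can differ only where $a_j\le0$ or $b_j\le0$ for some~$j$, and there $|a-b|\ge a_j$. So their integrals differ by at most
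\[
2C_0\int_{\R^d}e^{-|z|/4}\dd z\ \sum_{j=1}^d\int_\U e^{-a_j/4-|t-a_+|/2}\dd a.
\]
For fixed $a_j>-1$, the integral of $e^{-|t-a_+|/2}$ over the other $d-1$ coordinates is $O(t^{d-2})$, uniformly in~$a_j$. So the difference is $O(C_0t^{d-2})$. \qed

\section{Proof of Lemma~\ref{L:depo}}\label{A:depo}

Let $t_\pm:=\L n\pm n^{-1/3}$, so that $t_-\le t\le t_+$. Let $E_n$ be the event that $\eta_{t_-}\subseteq A_n\subseteq\eta_{t_+}$. Poisson tail bounds give $\P(E_n^c)\le C\exp(-cn^{1/3})$.

By (L1),
\[
|H(A)|\le K(\#A)^K\sum_{y\in A}\prod_{j=1}^d(1+y_j).
\]
So $\|H_n\|_4$ and $\|H(t)\|_4$ are $O(n^{K+1})$. By Cauchy--Schwarz, the event $E_n^c$ contributes $O(n^{-1})$ to $\|H_n-H(t)\|_2$.

On $E_n$, properties (L1) and (L2) show that $|\xi_a(A_n)-\xi_a(t)|$ is at most
\[
2K\,[\#(\eta_{t_+}\cap O_a)]^K\ \I\{\eta_{t_-}\cap O_{a+\one}=\emptyset\}\ \I\{(\eta_{t_+}\setminus\eta_{t_-})\cap O_a\ne\emptyset\}.
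\]
With $u:=t-a_+$, the last event has probability at most $Cn^{-1/3}e^u$. By \eqref{envelope} and Cauchy--Schwarz, this expression has $L^2$-norm at most $n^{-1/12}e^{u/4}w(u)$. Its integral over $a\in\U$ is $O(n^{-1/12}(\L n)^{d-1})=O(n^{-1/13})$. \qed

\begin{thebibliography}{99}

\bibitem{App} D.~Applebaum. \emph{L\'evy Processes and Stochastic Calculus}. Second edition, Cambridge University Press, 2009.

\bibitem{Bai98} Z.-D.~Bai, C.-C.~Chao, H.-K.~Hwang, and W.-Q.~Liang. On the variance of the number of maxima in random vectors and its applications. \emph{Ann. Appl. Probab.}, 8:886--895, 1998.

\bibitem{Bai05} Z.-D.~Bai, L.~Devroye, H.-K.~Hwang, and T.-H.~Tsai. Maxima in hypercubes. \emph{Random Structures Algorithms}, 27:290--309, 2005.

\bibitem{Bar} Yu.~Baryshnikov. Supporting-points processes and some of their applications. \emph{Probab. Theory Related Fields}, 117:163--182, 2000.

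\bibitem{BESY} Yu.~Baryshnikov, P.~Eichelsbacher, T.~Schreiber, and J.~E.~Yukich. Moderate deviations for some point measures in geometric probability. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44:422--446, 2008.

\bibitem{BPS} D.~Bayer, I.~Peeva, and B.~Sturmfels. Monomial resolutions. \emph{Math. Res. Lett.}, 5:31--46, 1998.

\bibitem{BerkesMorrow} I.~Berkes and G.~J.~Morrow. Strong invariance principles for mixing random fields. \emph{Z. Wahrsch. Verw. Gebiete}, 57:15--37, 1981.

\bibitem{BM} C.~Bhattacharjee and I.~Molchanov. Gaussian approximation for sums of region-stabilizing scores. \emph{Electron. J. Probab.}, 27, 2022. arXiv:2101.05103.

\bibitem{DKS} A.~Dembo, A.~Kagan, and L.~A.~Shepp. Remarks on the maximum correlation coefficient. \emph{Bernoulli}, 7:343--350, 2001.

\bibitem{DJ} A.~Dumitrescu and M.~Jiang. Maximal empty boxes amidst random points. \emph{Combin. Probab. Comput.}, 22:477--498, 2013.

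\bibitem{Fill} J.~A.~Fill. A new fine-scale Berry--Esseen-type Gumbel-limit theorem for multivariate maxima. arXiv:2601.18170, 2026.

\bibitem{FNgen} J.~A.~Fill and D.~Q.~Naiman. Generating Pareto records. arXiv:1901.05621, 2019.

\bibitem{FN} J.~A.~Fill and D.~Q.~Naiman. The Pareto record frontier. \emph{Electron. J. Probab.}, 25, Paper No.~92, 2020.

\bibitem{FNS} J.~A.~Fill, D.~Q.~Naiman, and A.~Sun. Sharpened localization of the trailing point of the Pareto record frontier. arXiv:2402.17221, 2024. (Our numbering refers to this version.)

\bibitem{GLS} R.~Gouet, F.~J.~L\'opez, and G.~Sanz. A characteristic martingale related to the counting process of records. \emph{J. Theoret. Probab.}, 20:443--455, 2007.

\bibitem{HH} P.~Hall and C.~C.~Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{Krebs} J.~Krebs. On the law of the iterated logarithm and strong invariance principles in stochastic geometry. \emph{Bernoulli}, 27, 2021. arXiv:2002.09764.

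\bibitem{LPS} G.~Last, G.~Peccati, and M.~Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields}, 165:667--723, 2016.

\bibitem{LPm} G.~Last and M.~D.~Penrose. Martingale representation for Poisson processes with applications to minimal variance hedging. \emph{Stochastic Process. Appl.}, 121:1588--1606, 2011.

\bibitem{LPf} G.~Last and M.~D.~Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields}, 150:663--690, 2011.

\bibitem{LLR} M.~R.~Leadbetter, G.~Lindgren, and H.~Rootz\'en. \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer, 1983.

\bibitem{QW} C.~Qualls and H.~Watanabe. An asymptotic 0--1 behavior of Gaussian processes. \emph{Ann. Math. Statist.}, 42:2029--2035, 1971.

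\bibitem{Renyi} A.~R\'enyi. Th\'eorie des \'el\'ements saillants d'une suite d'observations. \emph{Ann. Fac. Sci. Univ. Clermont-Ferrand}, 8:7--13, 1962.

\bibitem{Zai} A.~Yu.~Zaitsev. On the Gaussian approximation of convolutions under multidimensional analogues of S.~N.~Bernstein's inequality conditions. \emph{Probab. Theory Related Fields}, 74:535--566, 1987.

\end{thebibliography}

\end{document}
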